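\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title[Maximal fillings of notch-free polyominoes]{Maximal
  $0$-$1$-fillings of notch-free polyominoes and lattices of chute
  moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Set}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\Mat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Fne}{\Set F_{01}^{ne}}
\newcommand{\RC}{\Set{RC}}
\newcommand{\bs}{\backslash}
\newcommand{\cells}[3]{\foreach \X in {#2,...,#3}
  {\draw (\X,-#1) rectangle ++(1,1);}}

\begin{document}

\begin{abstract}
  Martin Rubey proved that the maximal $0$-$1$-fillings of a moon
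  polyomino with bounded north-east chains form an interval of pipe
  dreams under chute moves.  We determine all polyominoes whose
  maximal fillings form a single class under chute moves, for every
  bound on the chain length.  They are characterised by one forbidden
  configuration, and may be non-convex and have any number of holes.
  For all of them the maximal fillings form an interval of pipe
  dreams, and a lattice.

  The last assertion comes from a second theorem: every class of
  $0$-$1$-fillings of every polyomino under chute moves is a lattice.
  This extends the recently proved lattice property of reduced pipe
  dreams to non-reduced ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Maximal fillings and their shapes}
Jakob Jonsson~\cite{Jonsson} encoded the $k$-triangulations of a
polygon as maximal $0$-$1$-fillings of a staircase without north-east
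chains of length $k+1$, and went on to study such fillings for stack
and moon polyominoes.  Their structure was explained by Martin
Rubey~\cite{Rubey} and by Luis Serrano and Christian
Stump~\cite{SerranoStump}: if zeros are read as crosses, the maximal
fillings of a moon polyomino become the reduced pipe dreams of a single
permutation that fit into the polyomino.  Rubey's main theorem
\cite[Theorem~3.2]{Rubey} says in addition that they form an interval
in the order generated by chute moves.

Both proofs use the two defining properties of a moon polyomino: it is
convex, and any two of its columns are comparable.  We show that
neither is needed.  The maximal fillings form one class under chute
moves, for all $k$, if and only if the polyomino avoids the
configuration on the left of Figure~\ref{fig:shapes}.  We call such
polyominoes \Dfn{notch-free}.  For all of them the maximal fillings
form an interval of pipe dreams, and a lattice.  The identification
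with \emph{all} reduced pipe dreams inside the shape holds on a
subclass that contains moon polyominoes, skew shapes and grids.  The
precise statement is Theorem~\ref{thm:main}.

For $k=1$ these shapes have appeared in commutative algebra.  Ayesha
Asloob Qureshi~\cite[Theorem~4.1]{Qureshi} showed that the inner
$2$-minors of a collection of cells are a Gr\"obner basis for a certain
lexicographic order exactly when the conclusion of our
Lemma~\ref{lem:blocks} holds.  (Her vertices are our cells.)  Under
this condition H.~Wang and J.~Guo~\cite{WangGuo} recently proved that
the quotient ring is a Cohen--Macaulay domain, and computed its
dimension.  This accounts for the number of zeros in
Theorem~\ref{thm:main} when $k=1$.  Shellings for frames and grids,
again for $k=1$, are due to Rizwan Jahangir, Rodica Dinu and Francesco
Navarra~\cite{JahangirNavarra,DinuNavarra}.

\subsection{Chute moves and lattices}
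Chute moves were introduced by Nantel Bergeron and Sara
Billey~\cite{BergeronBilley}.  Rubey generalised them, and conjectured
that they turn the reduced pipe dreams of any permutation into a
lattice \cite[Conjecture~2.8]{Rubey}.  Cesar Ceballos, Arnau Padrol and
Camilo Sarmiento~\cite{CPS} identified some of these posets with
$\nu$-Tamari lattices.  The conjecture was proved in 2025 by Ilani
Axelrod-Freed, Colin Defant, Hanna Mularczyk, Son Nguyen and Katherine
Tung~\cite{ADMNT}, and independently by Sara Billey, Connor McCausland
and Clare Minnerath~\cite{BMM}.  The first group also showed that the
lattices are semidistributive and polygonal, all polygons having four
or five elements.

These results do not suffice for us, because the pipe dreams attached
to a notch-free polyomino need not be reduced.  We prove in
Theorem~\ref{thm:lattice} that reducedness plays no role: chute moves
generate a lattice from any filling of any shape.  Some of these
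lattices are not semidistributive, so they do not occur as intervals in
the lattices known before.  The proof is independent of
\cite{ADMNT,BMM}.  It uses the cube condition from Patrick Dehornoy's
theory of subword reversing~\cite{Dehornoy}.  Combined with
\cite{ADMNT}, it also shows that the lattices of reduced pipe dreams
are congruence uniform, see Corollary~\ref{cor:uniform}.

\section{Definitions}
\label{sec:definitions}

\subsection{Polyominoes}
\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=0.42]
    \cells{1}{1}{3}\cells{2}{0}{3}\cells{3}{0}{2}
    \begin{scope}[xshift=7cm]
      \cells{0}{0}{2}\cells{1}{0}{3}\cells{2}{1}{5}
      \cells{3}{1}{5}\cells{4}{3}{5}
    \end{scope}
    \begin{scope}[xshift=16cm]
      \fill[gray!60] (2,-2) rectangle ++(1,1);
      \fill[gray!60] (5,-2) rectangle ++(1,1);
      \cells{0}{0}{7}\cells{1}{0}{7}\cells{2}{0}{7}
      \cells{3}{0}{7}\cells{4}{0}{7}
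    \end{scope}
  \end{tikzpicture}
  \caption{a notched rectangle, a skew shape, and a grid with two
    holes (shaded).}
  \label{fig:shapes}
\end{figure}

As in \cite{Rubey}, a \Dfn{polyomino} is any finite set of cells of the
quarter plane, with rows and columns indexed as in a matrix.  For two
cells we write $x<y$ if $y$ is strictly above and strictly right of
$x$.  The rectangle with south-west corner $x$ and north-east corner
$y$ is denoted $[x,y]$.

\begin{dfn}
  A polyomino $P$ is \Dfn{notch-free} if there is no rectangle $R$,
  with at least three rows and at least three columns, such that
  $R\setminus P$ consists of exactly the north-west and the south-east
  corner of $R$.

  It is \Dfn{exposed} if no cell of $P$ lies strictly north-east of the
  north-east corner, or strictly south-west of the south-west corner,
  of an inclusion-maximal rectangle contained in $P$.
\end{dfn}

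An exposed polyomino is notch-free.  Indeed, given a forbidden
rectangle $R$, delete its top row and its right column, and enlarge the
rest to a maximal rectangle in $P$.  The two missing corners prevent
any growth to the north or to the east, so the north-east corner of $R$
is strictly north-east of this maximal rectangle.

\begin{rmk}\label{rmk:examples}
  The following polyominoes are exposed.
  \begin{enumerate}
  \item \Dfn{Moon polyominoes}, as observed in \cite{SerranoStump}.
    These are the row- and column-convex polyominoes in which any two
    cells are joined by a path with at most one turn.  Suppose that
    $[x,y]$ is a maximal rectangle and $z>y$, and consider such a path
    from $x$ to $z$.  By convexity, $[x,y]$ can be extended by a row or
    a column, which is absurd.  The south-west corner is symmetric.
  \item \Dfn{Skew shapes}, whose rows are intervals with both ends
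    moving weakly right from top to bottom.  Here $x<z$ in $P$ implies
    $[x,z]\subseteq P$.
  \item \Dfn{Grids}, that is, unions of some complete rows and some
    complete columns of a rectangle.  Here every maximal rectangle has
    full width or full height.
  \end{enumerate}
\end{rmk}

\subsection{Fillings and Chains}
We identify a \Dfn{$0$-$1$-filling} of $P$ with the set $F\subseteq P$
of its ones, and call the other cells of $P$ \Dfn{empty}.  We write
$F+z$ and $F-z$ for adding and removing a cell.

\begin{dfn}
  Fix $k\geq0$.  A \Dfn{long chain} is a sequence of cells
  $x_0<x_1<\dots<x_k$ with $[x_0,x_k]\subseteq P$.  A filling is
  \Dfn{admissible} if it contains no long chain.  The set of
  inclusion-maximal admissible fillings is $\Fne(P,k)$, and
  $\Fne(P,k,\Mat r)$ consists of those with $\Mat r_i$ zeros in row
  $i$.

  A \Dfn{witness} for an empty cell $z$ of an admissible filling $F$ is
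  a long chain in $F+z$.  The cell $z$ is \Dfn{blocked} if it is the
  first element of one of its witnesses.
\end{dfn}

Thus an admissible filling is maximal if and only if every empty cell
has a witness.  In \cite{Rubey} a chain of length $k$ is also required
to occur.  This makes a difference only when $P$ contains no
$k\times k$ square.

\subsection{Pipe dreams and chute moves}
A \Dfn{pipe dream} is a tiling of the quarter plane with finitely many
crosses and otherwise elbow joints.  An elbow joint connects the top
edge of its cell to the left edge, and the right edge to the bottom
edge.  The pipes lead from the top boundary to the left boundary, and
so define a permutation.  The pipe dream is \Dfn{reduced} if no two
pipes cross twice.  We write $\RC(w)$ for the set of reduced pipe
dreams of $w$, and $\RC(w,\Mat r)$ for those with $\Mat r_i$ crosses in
row $i$.  The pipe dream of a filling of $P$ has its crosses in the
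empty cells of $P$.

The south-west, north-west, south-east and north-east corners of a
rectangle $Q$ will be called $a$, $u$, $v$ and $c$, with the same index
as $Q$ if it has one.

\begin{dfn}
  Let $F$ be a filling of $P$.  Let $Q\subseteq P$ be a rectangle with
  at least two rows and two columns, such that $F\cap Q=\{a,u,v\}$.
  The \Dfn{chute move} in $Q$ replaces $F$ by $F-a+c$.  We write
  $G\leq F$ if $G$ arises from $F$ by chute moves.  A \Dfn{chute class}
  of $P$ is an equivalence class of fillings under chute moves and
  their inverses.
\end{dfn}

A chute move raises a one, so $\leq$ is a partial order.  On pipe
dreams this is the move of \cite{Rubey}: the cross at $c$ goes to $a$.
It does not change how the boundary edges of $Q$ are connected, so it
preserves the permutation as well as the number of crosses.

We shall often use two symmetries.  \Dfn{Reflection} in a line running
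from south-west to north-east preserves chains and chute moves, and
exchanges $u$ and $v$.  The \Dfn{half turn} reverses chains, and
exchanges chute moves with their inverses.  Both preserve the class of
notch-free polyominoes.

The following theorem is proved in Section~\ref{sec:cube}.

\begin{thm}\label{thm:lattice}
  Every chute class of every polyomino $P$ is a lattice.  If
  $P\subseteq P'$, and all fillings in the class are extended by the
  same filling of $P'\setminus P$, then the class becomes an interval
  in a chute class of $P'$, with the same order.
\end{thm}

Since $\RC(w)$ is connected by chute moves~\cite{BergeronBilley}, it is
a chute class of a large square.  So Rubey's conjecture is a special
case.

\section{Maximal Fillings of Notch-free Polyominoes and Pipe Dreams}
\label{sec:fillings}

We first describe the two extreme fillings.

\begin{dfn}
  The empty cells of $D_{top}(P,k)$ are the north-east corners of the
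  $(k+1)\times(k+1)$ squares contained in $P$.  The empty cells of
  $D_{bot}(P,k)$ are the south-west corners of these squares.
\end{dfn}

Our main theorem reads as follows.

\begin{thm}\label{thm:main}
  For a polyomino $P$ the following are equivalent:
  \begin{enumerate}
  \item[(i)] $P$ is notch-free;
  \item[(ii)] $\Fne(P,1)$ is closed under chute moves;
  \item[(iii)] $\Fne(P,k)$ is a chute class for every $k\geq0$.
  \end{enumerate}
  If these conditions hold, then for every $k\geq 0$:
  \begin{enumerate}
  \item[(a)] $\Fne(P,k)$ is a lattice with maximum $D_{top}(P,k)$ and
    minimum $D_{bot}(P,k)$.  Each of its elements has as many zeros as
    $P$ contains $(k+1)\times(k+1)$ squares.
  \item[(b)] The corresponding pipe dreams have a common permutation
    $w=w(P,k)$, and form an interval in the chute order on all pipe
    dreams.  If the pipe dream of $D_{top}(P,k)$ is reduced, this is an
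    interval of $\RC(w)$.
  \item[(c)] If $P$ is exposed, the pipe dreams are reduced, and
    $\Fne(P,k,\Mat r)$ corresponds to the set of all elements of
    $\RC(w,\Mat r)$ whose crosses lie in $P$.
  \end{enumerate}
\end{thm}

By Remark~\ref{rmk:examples}, this contains \cite[Theorem~3.2]{Rubey},
together with the lattice property that \cite{ADMNT,BMM} add to it.
Condition (i) cannot be weakened.  If $\Fne(P,1)$ is the set of all
reduced pipe dreams of some permutation with crosses in $P$, then it
satisfies (ii).  Some hypothesis is needed for reducedness, too: two
distant $2\times2$ squares on the same antidiagonal form a notch-free
polyomino, and for $k=1$ two pipes cross twice.

We keep the plan of Rubey's proof, which is to show that chute moves
preserve maximal fillings and that only one maximal filling admits
none.  For $k=0$ the only admissible filling has no ones.  So, up to
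and including Proposition~\ref{prop:move}, we assume that $k\geq1$ and
that $P$ is notch-free.  The shape enters only through the first lemma.

Given cells $x<y<z$, their \Dfn{north-west block} is the rectangle with
the columns of $[x,y]$ and the rows of $[y,z]$.  Their \Dfn{south-east
block} is the rectangle with the rows of $[x,y]$ and the columns of
$[y,z]$.

\begin{lem}\label{lem:blocks}
  Let $x<y<z$ with $[x,y]\subseteq P$ and $[y,z]\subseteq P$.  Then at
  least one of the two blocks is contained in $P$.
\end{lem}
\begin{proof}
  Otherwise choose a cell outside $P$ in each block, such that the
  rectangle $R$ spanned by the two cells is minimal.  One of them is
  strictly north-west of $y$ and the other strictly south-east of $y$.
  Hence $R$ has at least three rows and three columns.  Any further
  cell of $R\setminus P$ would lie in one of the blocks, contradicting
  minimality.  So $P$ is not notch-free.
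\end{proof}

\begin{lem}\label{lem:corner}
  Let $F$ be admissible, and let $Q\subseteq P$ be a rectangle with at
  least two rows and two columns such that
  $\{u,v\}\subseteq F\cap Q\subseteq\{a,u,v\}$.  Then every witness for
  $c$ contains $a$.
\end{lem}
\begin{proof}
  Consider a witness that avoids $a$.  If $c$ has a predecessor in it,
  this predecessor is not in $Q$.  So it is strictly left of $Q$ or
  strictly below $Q$.  Replacing $c$ by $u$ in the first case, and by
  $v$ in the second, gives a long chain in $F$.

  If $c$ is the first element, let $z$ be the last, and apply
  Lemma~\ref{lem:blocks} to $a<c<z$.  We find that $[u,z]\subseteq P$
  or $[v,z]\subseteq P$.  Again $c$ can be replaced by $u$ or $v$,
  contradicting admissibility.
\end{proof}

\begin{lem}\label{lem:closure}
  The set $\Fne(P,k)$ is closed under chute moves and their inverses.
\end{lem}
\begin{proof}
  Let $G=F-a+c$ arise from an admissible filling $F$ by the move in
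  $Q$.  Lemma~\ref{lem:corner}, applied to $F-a$, shows that $G$ is
  admissible.  By the half turn, inverse moves preserve admissibility
  too, and it remains to show that $G$ is maximal if $F$ is.

  Let $z$ be an empty cell of $G$.  If $z=a$, then $G+z=F+c$ is not
  admissible.  If $z\notin Q$, then $G+z$ is not admissible, since an
  inverse move turns it into $F+z$.  Otherwise $z$ is a cell of $Q$
  other than a corner.  After a reflection, we may assume that its
  column is neither the first nor the last of $Q$.  Let $z^*$ be the
  bottom cell of this column in $Q$, and let $C$ be a witness for $z^*$
  in $F$.  Note that $C\cap Q=\{z^*\}$.

  Suppose that $z^*$ has a successor in $C$.  It cannot be strictly
  right of $Q$, because then replacing $z^*$ by $v$ would give a long
  chain in $F$.  So it is strictly above $Q$, and replacing $z^*$ by
  $z$ gives a long chain in $G+z$.

  Suppose that $z^*$ is the last element of $C$, and let $x$ be the
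  first.  Apply Lemma~\ref{lem:blocks} to $x<z^*<c$.  If the south-east
  block were in $P$, we could again replace $z^*$ by $v$.  So the
  north-west block is in $P$.  Hence $[x,z]\subseteq P$, and we can
  replace $z^*$ by $z$.
\end{proof}

The next lemma adapts Rubey's chain induction
\cite[Lemma~3.4]{Rubey}, and compares two chains in the same way.

\begin{lem}[Chain comparison]\label{lem:comparison}
  Let $F$ be admissible, and let $z$ be an empty cell with a witness in
  which $z$ has a predecessor $y$.  Let $z'$ be the cell in the row of
  $y$ and the column of $z$.  If $z'$ is empty and blocked, then $z$ is
  blocked.
\end{lem}
\begin{proof}
  Write the witness as
  \[
    y_1<\dots<y_s<x_0<x_1<\dots<x_t,
    \qquad y_s=y,\quad x_0=z,\quad s+t=k,
  \]
  and put $R=[y_1,x_t]$.  Let $z'<z_1<\dots<z_k$ be a witness for $z'$,
  and put $R'=[z',z_k]$.  Since $y<z_1<\dots<z_k$ are ones, we have
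  $[y,z_k]\not\subseteq P$.  Therefore $z_k$ is strictly above $R$, as
  otherwise $[y,z_k]\subseteq R\cup R'$.

  If $z_k$ is also strictly right of $R$, then
  $[x_t,z_k]\subseteq R'$, and we apply Lemma~\ref{lem:blocks} to
  $y_1<x_t<z_k$.  The north-west block, $R$ and $R'$ together cover
  $[y,z_k]$, so it is the south-east block that lies in $P$.  In this
  case we add that block to $R$.  In either case, $R$ is now a
  rectangle in $P$ that contains the first witness and extends to the
  right at least as far as $z_k$.

  Suppose that $z$ is not blocked.  We show for $i=0,\dots,t$ that
  $z_{i+1}$ is strictly right of and weakly below $x_i$.  For a given
  $i$, the first property implies the second, since otherwise
  \[
    x_0<\dots<x_i<z_{i+1}<\dots<z_k
  \]
  would be a long chain inside $R'$, and $z$ would be blocked.  The
  first property holds for $i=0$.  Assume both for some $i<t$.  Then
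  $z_{i+1}$ is strictly below $x_{i+1}$.  It is not strictly left of
  $x_{i+1}$, because otherwise
  \[
    y_1<\dots<y_s<z_1<\dots<z_{i+1}<x_{i+1}<\dots<x_t
  \]
  would be a long chain in $F$.  Hence $z_{i+2}$ is strictly right of
  $x_{i+1}$, completing the induction.

  For $i=t$ we obtain $z_{t+1}\in R$.  But then
  $y_1<\dots<y_s<z_1<\dots<z_{t+1}$ is a long chain in $F$, a
  contradiction.
\end{proof}

\begin{prop}\label{prop:move}
  The filling $D_{bot}(P,k)$ belongs to $\Fne(P,k)$, and every other
  element of $\Fne(P,k)$ admits a chute move.
\end{prop}
\begin{proof}
  The first cell of a long chain is the south-west corner of a
  $(k+1)\times(k+1)$ square in $P$.  So $D_{bot}=D_{bot}(P,k)$ is
  admissible.  Let $z$ be one of its empty cells.  Enlarge the square
  at $z$ to a rectangle $[z,y]\subseteq P$ that can be extended neither
  north nor east.  Let $y'$ be the north-east neighbour of $y$.  By
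  Lemma~\ref{lem:blocks}, $[y,y']\not\subseteq P$.  Consider the $k$
  cells obtained from $y$ by $0,1,\dots,k-1$ diagonal steps to the
  south-west.  A $(k+1)\times(k+1)$ square with its south-west corner
  in one of them contains $[y,y']$.  So these cells are ones of
  $D_{bot}$, and form a witness together with $z$.  Thus $D_{bot}$ is
  maximal.

  Now let $F\in\Fne(P,k)$.  If all its empty cells are blocked, then
  $F\supseteq D_{bot}$, and so $F=D_{bot}$.  Otherwise choose an empty
  cell $z$ that is not blocked, with no other such cell weakly
  south-west of it.  Let $y$ be its predecessor in a witness.  If the
  south-east corner of $[y,z]$ were empty, it would be blocked, and
  Lemma~\ref{lem:comparison} would show that $z$ is blocked.  So this
  corner is a one.  By reflection, so is the north-west corner.

  Hence there is a rectangle $Q\subseteq P$, with at least two rows and
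  two columns, such that $u,v\in F$ and $c\notin F$.  Take a minimal
  one.  Its top row and its right column contain no ones other than $u$
  and $v$.  Let $x$ be any further one in $Q$.  If $x$ is above the
  bottom row, then $x$ and $v$ span a smaller rectangle of the same
  kind.  If $x$ is right of the left column, then $u$ and $x$ do.  So
  $F\cap Q\subseteq\{a,u,v\}$.  Since $c$ has a witness,
  Lemma~\ref{lem:corner} gives $a\in F$, and there is a chute move in
  $Q$.
\end{proof}

For part (c) we follow Serrano and Stump in reading chain lengths off
the permutation.  The tool is a form of the antidiagonal description of
pipe dreams due to Allen Knutson and Ezra Miller~\cite[Theorem~B]{KM}.
We include a proof of the version we need.

Let $D$ be a pipe dream.  Visit its cells row by row from the top, each
row from right to left.  Turn a cross into an elbow joint whenever the
two pipes arriving there have already crossed.  This produces a reduced
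pipe dream $D^{red}$.

\begin{lem}\label{lem:rank}
  The maximal length of a sequence $x_1<x_2<\cdots$ of elbow joints of
  $D$ in the first $p$ rows and $q$ columns equals the number of pipes
  of $D^{red}$ that enter in the first $q$ columns and leave in the
  first $p$ rows.
\end{lem}
\begin{proof}
  Colour the pipes of $D^{red}$ entering in the first $q$ columns red,
  and the others blue.  For $0\leq i\leq p$ and $0\leq j\leq q$, let
  $h(i,j)$ be the maximal length of such a sequence in rows $1,\dots,i$
  and columns $j+1,\dots,q$.  We attach this number to the south-east
  vertex of the cell $(i,j)$.  We claim that $h$ increases by $1$ going
  down an edge crossed by a red pipe, and going left along an edge
  crossed by a blue pipe, and is constant along all other edges.  The
  lemma follows by evaluating $h(p,0)$.

  The claim holds on the top and right boundary, where $h=0$.  Suppose
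  it holds for the top and right edge of a cell.  Let $h_0$, $h_0+t$
  and $h_0+s$ be the values at its north-east, north-west and
  south-east vertex.  If $D$ has an elbow joint in this cell, the value
  at the south-west vertex is $h_0+1$.  This matches the colours of the
  two turning pipes.  If $D$ has a cross, the value is $h_0+\max(s,t)$,
  since a sequence cannot meet both the row and the column of the cell.
  For $s\neq t$ both pipes have the same colour, and the claim holds.
  For $s=t$ it asserts that the red pipe leaves at the bottom, which is
  true: if it arrives from above, the pipes have not yet crossed and do
  so now, and if it arrives from the right, they have crossed and now
  turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume (i).  By Lemma~\ref{lem:closure} and
  Proposition~\ref{prop:move}, $\Fne(P,k)$ is a union of chute classes,
  and chute moves lead from each of its elements to $D_{bot}(P,k)$.  So
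  it is a single class, with minimum $D_{bot}(P,k)$.  By the half turn,
  its maximum is $D_{top}(P,k)$.  This proves (iii), and (iii) implies
  (ii).

  Suppose that (i) fails, and let $[a,z]$ be a forbidden rectangle.
  Let $Q$ be the $2\times2$ square in its south-west corner.  The
  filling $\{a,u,v,z\}$ is admissible for $k=1$, because none of
  $[a,z]$, $[u,z]$ and $[v,z]$ lies in $P$.  Extend it to some
  $F\in\Fne(P,1)$.  Then $c\notin F$, since $a<c$.  The chute move in
  $Q$ creates the long chain $c<z$, so (ii) fails.

  Chute moves preserve the permutation and the number of zeros, so (a)
  follows from Theorem~\ref{thm:lattice}.  For (b), note that any
  finite sequence of chute moves takes place in some square
  $P'\supseteq P$, and apply Theorem~\ref{thm:lattice} with
  $P'\setminus P$ filled with ones.

  Finally let $P$ be exposed.  Consider a maximal rectangle $R$ of $P$,
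  with rows $\alpha+1,\dots,i$ and columns $\beta+1,\dots,j$.  Let $F$
  be any filling of $P$, with pipe dream $D$, and let $\ell$ be the
  maximal length of a sequence $x_1<x_2<\cdots$ in $F\cap R$.  We claim
  that the corresponding length for elbow joints of $D$ in the first
  $i+\beta$ rows and $j+\alpha$ columns is $\ell+\alpha+\beta$.
  Indeed, the members of a sequence that are below or left of $R$ form
  an initial segment of length at most $\beta$.  Those above or right
  of $R$ form a final segment of length at most $\alpha$.  Conversely,
  this region contains a $\beta\times\beta$ square strictly south-west
  of $R$ and an $\alpha\times\alpha$ square strictly north-east of $R$.
  Both are disjoint from $P$, and so consist of elbow joints.

  Every long chain lies in a maximal rectangle.  By
  Lemma~\ref{lem:rank}, whether $F$ is admissible therefore depends
  only on the permutation of $D^{red}$.  If $F\in\Fne(P,k)$, then
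  $D^{red}$ is the pipe dream of an admissible filling containing $F$.
  Hence $D^{red}=D$, and $D$ is reduced.  Conversely, an element of
  $\RC(w)$ with all crosses in $P$ comes from an admissible filling
  with the same number of zeros as $D_{top}(P,k)$.  By (a), this
  filling is maximal.
\end{proof}

\section{Applying the cube condition}
\label{sec:cube}

We now prove Theorem~\ref{thm:lattice}.  In this section $P$ is an
arbitrary polyomino, and no chains occur.  We first see how two chute
moves interact, and then three.  The passage from there to the lattice
property is Dehornoy's argument~\cite{Dehornoy}, which we give in full
for our situation.

A \Dfn{move} is a chute move together with the filling at which it
starts, and a \Dfn{path} is a sequence of consecutive moves.  Paths
have bounded length, so we can argue by induction along $\leq$.  At a
given filling, a move is determined by its corner $a$, because $u$ and
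$v$ are the nearest ones above and right of $a$.  We call two moves at
the same filling \Dfn{linked} if $a_2\in\{u_1,v_1\}$ or
$a_1\in\{u_2,v_2\}$.

\begin{lem}\label{lem:unlinked}
  If two distinct moves at $F$ are not linked, then $a_1,c_1\notin Q_2$
  and $a_2,c_2\notin Q_1$.
\end{lem}
\begin{proof}
  The only ones in $Q_i$ are $a_i,u_i,v_i$.  So $a_1\notin Q_2$ and
  $a_2\notin Q_1$.  Suppose that $c_2\in Q_1$.  If $a_2$ is both
  strictly left of and strictly below $Q_1$, then $a_1\in Q_2$.
  Otherwise we may assume, after a reflection, that $a_2$ is strictly
  left of $Q_1$ and within its rows.  Then $v_2$ is a one of $Q_1$
  below its top row, hence in its bottom row, and again $a_1\in Q_2$.
  This is a contradiction.  Likewise $c_1\notin Q_2$.
\end{proof}

Thus two unlinked moves can be performed in either order.  We call the
two resulting paths the \Dfn{sides} of a \Dfn{square}.

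To describe linked moves we use local coordinates.  Number the columns
that contain a corner of one of the rectangles under discussion by
$0,1,2,\dots$ from left to right.  Number the rows likewise, but
\emph{from bottom to top}, and write $xy$ for the cell in column $x$
and row $y$.  Up to reflection and renumbering of the moves, a linked
pair has $a_2=v_1$.  The cells of $Q_1$ above $v_1$ are empty, so $Q_2$
is taller than $Q_1$.  Hence $Q_1=[00,11]$ and $Q_2=[10,22]$.  The ones
at $01$, $12$ and $20$ stay fixed, and the other two can move in two
ways:
\begin{equation}\label{eq:pentagon}
  \begin{aligned}
    &\{00,10\}\to\{10,11\}\to\{11,21\}\to\{21,22\},\\
    &\{00,10\}\to\{00,22\}\to\{21,22\}.
  \end{aligned}
\end{equation}
These paths are the sides of a \Dfn{pentagon}.

So any two distinct moves $m,n$ at the same filling determine a
\Dfn{polygon}, which is a square or a pentagon.  We write its sides as
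$m\,(m\bs n)$ and $n\,(n\bs m)$.  Two paths are \Dfn{homotopic},
written $p\equiv q$, if one is obtained from the other by repeatedly
replacing a side of a polygon by the other side.  We record two
properties of polygons.
\begin{enumerate}
\item[(P1)] The union of the rectangles used along either side is
  $Q_1\cup Q_2$.
\item[(P2)] Applying the half turn and reversing all moves takes
  polygons to polygons.
\end{enumerate}
For squares, (P2) follows from the symmetric form of
Lemma~\ref{lem:unlinked}.  For pentagons, the map
$xy\mapsto(2-y)(2-x)$, a half turn followed by a reflection, reverses
both paths in \eqref{eq:pentagon}.

A set $\Sigma$ of moves is \Dfn{closed} if, along with any two distinct
moves at the same filling, it contains all moves of their polygon.  A
\Dfn{$\Sigma$-path} is a path whose moves lie in $\Sigma$.  The next
statement is a version of Newman's lemma~\cite{Newman}.

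\begin{lem}\label{lem:newman}
  Let $\Sigma$ be closed.  Any two $\Sigma$-paths starting at $F$ that
  cannot be prolonged within $\Sigma$ are homotopic.
\end{lem}
\begin{proof}
  If one path is empty, so is the other.  Otherwise write them as $mp$
  and $nq$.  If $m=n$, use induction.  If not, let $r$ be a
  $\Sigma$-path that starts at the end of the polygon of $m$ and $n$
  and cannot be prolonged.  By induction $p\equiv(m\bs n)r$ and
  $q\equiv(n\bs m)r$, so $mp\equiv nq$.
\end{proof}

\begin{lem}[Cube condition]\label{lem:cube}
  Let $m_1,m_2,m_3$ be distinct moves at $F$, and let $H_{ij}$ be the
  end of the polygon of $m_i$ and $m_j$.  Then there are a closed set
  $\Sigma$ containing the three moves, and a filling $T$, with the
  following properties.  The filling $T$ is reached by $\Sigma$-paths
  from each of $H_{12}$, $H_{13}$ and $H_{23}$, and no other filling is
  reached by $\Sigma$-paths from two of them.  In particular, no move
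  of $\Sigma$ starts at $T$.
\end{lem}
\begin{proof}
  Suppose first that one move, say $m_3$, is linked to neither of the
  others.  We claim that it commutes with all moves of the polygon of
  $m_1$ and $m_2$.  These take place in $Q_1\cup Q_2$, which avoids
  $a_3$ and $c_3$.  They change only $a_1,c_1,a_2,c_2$, which are not
  in $Q_3$, and the cell $21$ in case \eqref{eq:pentagon}.  Suppose
  that $21\in Q_3$.  Since $11,22\notin Q_3$, the one at $u_3$ would
  lie in $Q_2$, but neither in its left column nor in its bottom row.
  This is impossible, and the claim follows.

  Let $\Sigma$ consist of the moves of the polygon, the move in $Q_3$
  at each of its vertices, and the copy of the polygon obtained by
  making that move first.  This prism is closed.  Let $T$ be the end of
  the copy.  From $H_{12}$ there is just the move to $T$.  From
  $H_{13}$ and $H_{23}$ one can only follow the two sides of the copy,
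  which meet again only in $T$.

  In the remaining cases, let $\Sigma$ be the set of all moves whose
  rectangle lies in $U=Q_1\cup Q_2\cup Q_3$.  It is closed by (P1).  Up
  to reflection and renumbering there are four cases.
  \[
    \begin{array}{c|l|ccc|c}
      &\text{links}&Q_1&Q_2&Q_3&\text{fixed ones}\\\hline
      1&a_2=v_1,\ a_3=v_2&[00,11]&[10,22]&[20,33]&01,12,23,30\\
      2&a_2=v_1,\ a_3=u_2&[00,11]&[10,22]&[12,33]&01,13,20,32\\
      3&a_2=v_1,\ a_3=u_1&[00,11]&[10,23]&[01,32]&02,13,20,31\\
      4&a_3=v_1=u_2      &[01,12]&[10,21]&[11,33]&02,13,20,31
    \end{array}
  \]
  The coordinates are forced, because $Q_j$ is taller than $Q_i$ when
  $a_j=v_i$, and wider when $a_j=u_i$.  In case 3 we also use that
  $u_2\notin Q_3$ and $v_3\notin Q_2$, as these ones cannot be corners
  of the other rectangle.

  Each fixed one is the top cell of its column in $U$, or the last cell
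  of its row in $U$, so no move of $\Sigma$ displaces it.  We list the
  positions of the other three ones along \emph{all} maximal
  $\Sigma$-paths from the $H_{ij}$.  To check a step, one looks up the
  nearest ones above and right of each of the three.

  \smallskip\noindent\emph{Case 1}, with $T=\{31,32,33\}$:
  \begin{align*}
    H_{12}&=\{20,21,22\}\to\{21,22,31\}\to\{22,31,32\}\to T,\\
    H_{13}&=\{10,11,33\}\to\{11,31,33\}\to T,\\
    H_{23}&=\{00,32,33\}\to T.
  \end{align*}
  \emph{Case 2}, with $T=\{21,23,33\}$:
  \begin{align*}
    H_{12}&=\{12,21,22\}\to\{21,22,23\}\to T,\\
    H_{13}&=\{10,11,33\}\to\{11,21,33\}\to T,\\
    H_{23}&=\{00,23,33\}\to T.
  \end{align*}
  \emph{Case 3}, with $T=\{22,23,32\}$; note that $33\notin U$:
  \begin{align*}
    H_{12}&=\{01,21,23\}\to\{21,22,23\}\to T,\\
    H_{13}&=\{10,12,32\}\to\{12,22,32\}\to T,\\
    H_{23}&=\{00,23,32\}\to T.
  \end{align*}
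  \emph{Case 4}, with $T=\{23,32,33\}$:
  \begin{align*}
    H_{12}&=\{11,12,21\}\to\{12,21,22\}\to
      \begin{matrix}\{21,22,23\}\\ \text{or}\\ \{12,22,32\}\end{matrix}
      \to\{22,23,32\}\to T,\\
    H_{13}&=\{10,32,33\}\to T,\\
    H_{23}&=\{01,23,33\}\to T.
  \end{align*}
  In each case, $T$ is the only filling that occurs in two of the three
  lines.
\end{proof}

\begin{prop}\label{prop:complete}
  Let $m$ and $n$ be moves at $F$, and suppose that $mp\equiv nq$.
  \begin{enumerate}
  \item[(A)] If $m=n$, then $p\equiv q$.
  \item[(B)] If $m\neq n$, there is a path $r$ with $p\equiv(m\bs n)r$
    and $q\equiv(n\bs m)r$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By induction, assume the statement at all fillings below $F$.

  Let $\Sigma$ be closed.  Call a path \Dfn{$\Sigma$-free} if no path
  homotopic to it begins with a move of $\Sigma$.  Every path is
  homotopic to some $tr$, where $t$ is a $\Sigma$-path and $r$ is
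  $\Sigma$-free.  We first show:
  \begin{enumerate}
  \item[($*$)] If $tr\equiv t'r'$ are two such factorisations starting
    at a filling $E<F$, then $r\equiv r'$.  In particular, $t$ and $t'$
    have the same end.
  \end{enumerate}
  We use induction on $E$.  If one of $t,t'$ is empty, so is the other.
  Otherwise write $t=et_1$ and $t'=e't_1'$, with moves $e$ and $e'$.
  If $e=e'$, apply (A) and induction.  If not, (B) gives
  $t_1r\equiv(e\bs e')x$ and $t_1'r'\equiv(e'\bs e)x$ for some path
  $x$.  Factor $x\equiv t''r''$ as above.  Both $(e\bs e')t''$ and
  $(e'\bs e)t''$ are $\Sigma$-paths, so induction gives
  $r\equiv r''\equiv r'$.

  Now write $mp\sim nq$ if the relevant conclusion, (A) or (B), holds
  for these two paths from $F$.  This relation is reflexive and
  symmetric.  It holds if the paths differ by one exchange of the sides
  of a polygon.  It is therefore enough to prove that it is transitive.

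  Let $m_1p_1\sim m_2p_2\sim m_3p_3$.  There is nothing to prove if
  $m_2$ equals $m_1$ or $m_3$.  Otherwise there are paths $x$ and $y$
  with
  \[
    p_1\equiv(m_1\bs m_2)x,\qquad
    (m_2\bs m_1)x\equiv p_2\equiv(m_2\bs m_3)y,\qquad
    p_3\equiv(m_3\bs m_2)y.
  \]
  If $m_1=m_3$, repeated use of (A) below $F$ gives $x\equiv y$, and so
  $p_1\equiv p_3$.

  If the three moves are distinct, take $\Sigma$ and $T$ from
  Lemma~\ref{lem:cube}, and factor $x\equiv tr$ and $y\equiv t'r'$.  By
  ($*$), applied at the end of $m_2$, we have $r\equiv r'$.  The common
  end of $t$ and $t'$ is reached by $\Sigma$-paths from $H_{12}$ and
  $H_{23}$, so it is $T$.  Let $t''$ be a $\Sigma$-path from $H_{13}$
  to $T$.  Lemma~\ref{lem:newman} gives
  \[
    (m_1\bs m_2)t\equiv(m_1\bs m_3)t''
    \quad\text{and}\quad
    (m_3\bs m_2)t'\equiv(m_3\bs m_1)t''.
  \]
  Thus $p_1\equiv(m_1\bs m_3)t''r$ and $p_3\equiv(m_3\bs m_1)t''r$, as
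  required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
  Apply Lemma~\ref{lem:newman} to the set of all moves.  Below each
  filling there is exactly one filling that admits no move, and it is
  the same for both ends of a move.  So every chute class has a
  minimum.  By the half turn it also has a maximum.

  Next, \emph{any two paths $p,q$ with the same start and the same end
  are homotopic}.  Indeed, let $r$ be a path from their end to the
  minimum.  Then $pr\equiv qr$ by Lemma~\ref{lem:newman}.  By (P2),
  Proposition~\ref{prop:complete}(A) also allows us to cancel moves on
  the right, so $p\equiv q$.

  Let $m\neq n$ be moves from $F$ to $F_1$ and $F_2$, and let $H$ be
  the end of their polygon.  If $G\leq F_1$ and $G\leq F_2$, we obtain
  two paths from $F$ to $G$, beginning with $m$ and $n$.  They are
  homotopic, so $G\leq H$ by Proposition~\ref{prop:complete}(B).  Hence
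  $H=F_1\wedge F_2$.  A finite poset with minimum and maximum is a
  lattice as soon as any two elements covered by a common element have
  a meet; this is the dual of a lemma of Anders Bj\"orner, Paul Edelman
  and G\"unter Ziegler~\cite[Lemma~2.1]{BEZ}.  So every chute class is
  a lattice.

  Finally let $P\subseteq P'$.  Any path in $P'$ from the maximum to
  the minimum of the given class of $P$ is homotopic to one whose
  rectangles lie in $P$.  By (P1), its own rectangles lie in $P$.
  Every element of the interval between maximum and minimum, and every
  comparable pair of such elements, lies on a path of this kind.  The
  second assertion follows.
\end{proof}

\begin{rmk}
  A chute class need not be semidistributive.  In a rectangle with
  three rows and four columns, put fixed ones at $01$, $12$, $20$ and
  $31$, and two more at $00$ and $10$.  The class has seven elements.
  Its moves are those of \eqref{eq:pentagon}, together with
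  \[
    \{10,11\}\to\{10,32\}\to\{22,32\}
    \quad\text{and}\quad
    \{21,22\}\to\{22,32\}.
  \]
  For $A=\{00,22\}$, $B=\{11,21\}$ and $C=\{10,32\}$, both $A\vee B$
  and $A\vee C$ are the maximum, whereas $A\vee(B\wedge C)=A$.
\end{rmk}

For reduced pipe dreams, on the other hand, the description of the
pentagons lets us strengthen semidistributivity.  A finite lattice is
\Dfn{congruence uniform} if it arises from the one-element lattice by
successively doubling intervals.

\begin{cor}\label{cor:uniform}
  For every permutation $w$, the lattice $\RC(w)$ is congruence
  uniform.  So is $\Fne(P,k)$ for every exposed polyomino $P$.
\end{cor}
\begin{proof}
  By \cite[Theorem~1.2]{ADMNT}, $\RC(w)$ is semidistributive and
  polygonal.  The proof above shows that its covers are the moves, and
  that its polygons are our squares and pentagons.  Nathalie Caspard,
  Claude Le Conte de Poly-Barbut and Michel Morvan~\cite{CLM} proved
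  that such a lattice is congruence uniform if its covers carry labels,
  and the labels carry integer ranks, with two properties.  In each
  polygon, the first label of either side equals the last label of the
  other.  In each pentagon, the middle label of the long side has
  larger rank than the other two labels.

  Number the pipes by the column in which they enter.  At each cross of
  a reduced pipe dream, the vertical pipe has the smaller number.
  Label a move by the pair $(i,j)$, with $i<j$, of pipes crossing at
  $c$, and give it rank $j-i$.  A move does not affect pipes outside
  its rectangle, so opposite moves in a square have equal labels.  At
  the start of \eqref{eq:pentagon}, the horizontal pipe $j$ at $22$
  turns at $12$ and is the vertical pipe at $11$.  Let $i$ be the
  vertical pipe at $22$, and $l$ the horizontal pipe at $11$.  Then
  $i<j<l$, and the sides are labelled
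  \[
    (j,l),\ (i,l),\ (i,j)\qquad\text{and}\qquad (i,j),\ (j,l).
  \]
  The reflected pentagon gives the same with the order of the pipes
  reversed.  This proves the first assertion.  The second follows from
  Theorem~\ref{thm:main}, since congruence uniformity passes to
  intervals.
\end{proof}

\end{document}
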